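# Zero-Undetected-Error Capacity of the Noisy Typewriter: Reaching the Shannon Limit with Layered Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much rate must be given up to remove undetected errors altogether. For the $q$-ary noisy typewriter with $q\ge4$ and crossover probability $p\in[0.497,0.503]$, we show that no rate is lost: the zero-undetected-error capacity is exactly $\log q-h(p)$. To our knowledge, its value was previously known only for $p\in\{0,1/2,1\}$. At blocklength $n$, the backoff from capacity is $O(\sqrt n)$ nats, the same order as without error detection. The result extends to a class of channels with at most two outputs per input. It rests on a finite-blocklength bound for superposition codes whose layers satisfy a conservation law. We also show that rate must be lost when $0<p<1/q$, so the capacity is not analytic in $p$. Finally, we exhibit additive-noise channels without zeros on which Forney's undetected-error exponent is too small by an arbitrarily large factor.

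## I. Introduction

A decoder that may declare an erasure is judged by its total error probability (TEP) and its undetected error probability (UEP). Forney [2] found the optimal decoder for a given code and bounded both probabilities by random coding. Sauter *et al.* [1] derived sharper bounds for short blocks, based on an outer detection code and on a threshold test. In both of their schemes, a lower UEP is paid for with rate or power.

Some channels allow this payment to be avoided. The zero-undetected-error capacity $C_{0\text{-u}}$ is the largest rate achievable with zero UEP and vanishing TEP. It is at most the Shannon capacity $C$, and determining it has been an open problem since [2]. Pinsker and Sheverdyaev [3] proved that $C_{0\text{-u}}=C$ when the channel graph has no cycles. Csiszár and Narayan [4] extended this to channels that *factorize*, meaning that $W(y|x)=A(x)B(y)$ whenever $W(y|x)>0$. They conjectured that factorization on a capacity-achieving set of inputs is also necessary.

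Beyond these cases, there are single-letter lower bounds and multi-letter formulas [2], [4]–[6]. In the low-noise limit, $C_{0\text{-u}}$ tends to the Sperner capacity [7]. The simplest channel with a cycle, the noisy typewriter, has remained unsolved. Its ternary version is studied in [5], [8] and revisited in [9].

The closest techniques come from mismatched decoding. Lapidoth [10] showed that structured random codebooks can reach capacity under a metric for which unstructured ones cannot. Somekh-Baruch [11] and Scarlett, Martinez, and Guillén i Fàbregas [12] developed superposition coding for mismatched decoders. An example in [12] shows that it can improve the lower bounds on $C_{0\text{-u}}$.

*Contributions:* We use a multilayer version of the ensemble of [11], [12]. The layers are designed so that a weighted sum of their information densities is the same for every codeword compatible with the received word. This yields the following results.

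- We determine $C_{0\text{-u}}$ for every typewriter with $q\ge4$, including Shannon's pentagon, on an interval of crossover probabilities that does not depend on $q$ (Theorem 2 and Corollary 2). This is our main result. It implies that the conjecture of [4] fails even for these symmetric channels.
- We prove that $C_{0\text{-u}}<C$ for $0<p<1/q$ (Theorem 3).
- We show that the gain over Forney's bound survives when the zeros of the channel are replaced by small positive probabilities (Theorem 4).

Section II gives the model and Section III the general bound. Section IV treats typewriter channels, Section V gives numerical values, and Section VI states what remains open. Proofs are in the appendices.

## II. Preliminaries

### A. Notation

Logarithms are natural. We write $h$ for the binary entropy and $d(\cdot\|\cdot)$ for the binary relative entropy. Vectors of length $n$ are set in boldface.

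### B. System Model

Let $W(y|x)$ be a discrete memoryless channel.

**Definition 1.** An $(n,M,\epsilon_{\mathsf T},\epsilon_{\mathsf U})$-code has $M$ equiprobable codewords of length $n$ and a decoder that returns a message or an erasure. The probability of not returning the transmitted message is at most $\epsilon_{\mathsf T}$. The probability of returning a wrong message is at most $\epsilon_{\mathsf U}$.

Let $M^*(n,\epsilon_{\mathsf T},\epsilon_{\mathsf U})$ be the largest such $M$. Then
$$C_{0\text{-u}}=\lim_{\epsilon_{\mathsf T}\downarrow0}\liminf_{n\to\infty}\frac1n\log M^*(n,\epsilon_{\mathsf T},0).$$

The *channel graph* joins input $x$ to output $y$ when $W(y|x)>0$. A *cycle of size* $m\ge2$ consists of distinct inputs $x_i$ and distinct outputs $y_i$, $i\in\mathbb Z_m$, with $x_i$ joined to $y_i$ and $y_{i+1}$. Its *imbalance* is
$$\Gamma=\sum_{i\in\mathbb Z_m}\log\frac{W(y_i|x_i)}{W(y_{i+1}|x_i)}.$$
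Reversing the cycle changes the sign of $\Gamma$. If $W$ factorizes, every cycle has $\Gamma=0$.

The *typewriter* $W_{q,p}$ has input and output alphabet $\mathbb Z_q$, with
$$W_{q,p}(x|x)=1-p,\qquad W_{q,p}(x+1|x)=p.$$
Its Shannon capacity is $\log q-h(p)$. For $0<p<1$, its graph is one cycle of size $q$, with imbalance $q\log\frac{1-p}{p}$. For $p\ne1/2$ its matrix is invertible, so only the uniform input distribution achieves capacity.

## III. A Non-asymptotic Achievability Bound with Zero UEP

With uniform inputs, the single-letter bounds of [2], [4]–[6] give only $\log(q/2)$ for the typewriter. Above this rate, a random codebook contains many wrong codewords that could have produced the output, although with very small likelihood. We exclude them by organizing the codebook in layers.

Let $Z$ take values in a finite set $\mathcal Z$, let $X$ be a function of $Z$, and let $Y$ be the output of $W$ with input $X$. A *layering* is a sequence $U_0,\dots,U_K$ in which $U_0$ is constant, $U_K=Z$, and each $U_k$ is a function of $U_{k+1}$. Write $U_k=u_k(Z)$ and
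$$\imath_k(z;y)=\log\frac{P_{Y|U_k}(y|u_k(z))}{P_Y(y)}.$$
For vectors, $\imath_k$ is summed over the coordinates.

**Definition 2.** A layering is *balanced* if there are weights $\lambda_1,\dots,\lambda_K\ge0$ with $\lambda_K>0$, and functions $a$ and $b$, such that
$$\sum_{k=1}^K\lambda_k\,\imath_k(z;y)=a(z)+b(y)\qquad\text{whenever }P_{ZY}(z,y)>0.\tag{1}$$

**Theorem 1.** Fix a balanced layering and positive integers $n,M_1,\dots,M_K$. There is a code of length $n$ with zero UEP and at least
$$\frac{M_1\cdots M_K}{2(n+1)^{|\mathcal Z|}}$$
codewords, in which every message is erased with probability at most $2\Psi$. Here
$$\Psi=\mathbb E\Big[\min\Big\{1,\sum_{0\le j<k\le K}(M_{j+1}-1)M_{j+2}\cdots M_k\,e^{\imath_j(\mathbf Z;\mathbf Y)-\imath_k(\mathbf Z;\mathbf Y)}\Big\}\Big],\tag{2}$$
where $(\mathbf Z,\mathbf Y)\sim P_{ZY}^n$.

**Corollary 1.** For a balanced layering and every fixed $\epsilon_{\mathsf T}\in(0,1)$,
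$$\log M^*(n,\epsilon_{\mathsf T},0)\ge nI(X;Y)-O(\sqrt n).$$

*Proof:* See Appendix A for both statements.

*Remark 1.* For $K=1$, condition (1) is factorization. For $K>1$, it says that a compatible codeword that is less likely than the transmitted one must belong to a cloud that is *more* likely than the transmitted cloud. Such clouds are rare when each layer has rate below its mutual information.

## IV. Error Detection for Typewriter Channels

### A. Zero UEP at Capacity

**Theorem 2.** Suppose that each input of $W$ is joined to at most two outputs. Suppose also that each cycle has either $\Gamma=0$, or size $m\ge4$ and $|\Gamma|\le m/80$. Then $C_{0\text{-u}}=C$. Moreover, for every fixed $\epsilon_{\mathsf T}\in(0,1)$,
$$\log M^*(n,\epsilon_{\mathsf T},0)\ge nC-O(\sqrt n).$$

*Proof:* See Appendix C.

Since $\log(0.503/0.497)<0.0121<1/80$, we obtain the following.

**Corollary 2.** For all $q\ge4$ and $0.497\le p\le0.503$,
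$$C_{0\text{-u}}(W_{q,p})=\log q-h(p).$$

*Remark 2.* Take $p\ne1/2$ in this interval. The only capacity-achieving distribution uses every input, and $\Gamma\ne0$. Hence $W_{q,p}$ does not factorize on any capacity-achieving set of inputs. These properties, and the hypothesis of Theorem 2, persist under small changes of the nonzero transition probabilities.

*Remark 3.* For the same channels, the usual converse [13] gives $\log M^*\le nC-\sqrt{nV}Q^{-1}(\epsilon_{\mathsf T})+O(\log n)$, with dispersion $V>0$. Thus, for $\epsilon_{\mathsf T}<1/2$,
$$nC-\log M^*(n,\epsilon_{\mathsf T},\epsilon_{\mathsf U})=\Theta(\sqrt n)\quad\text{uniformly in }\epsilon_{\mathsf U}\in[0,\epsilon_{\mathsf T}].$$
In comparison, the outer-code bound [1, Thm. 1] spends $\log(\epsilon_{\mathsf T}/\epsilon_{\mathsf U})$ nats on detection.

### B. Construction of the Layers

We treat the weights as durations. A *schedule* is a family $U_t=u_t(Z)$, $t\in[0,1)$, that changes at finitely many times and in which $U_s$ is a function of $U_t$ for $s<t$. If $z$ corresponds to the input $x$ and $P_{ZY}(z,y)>0$, set
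$$L(z,y)=\int_0^1\log\frac1{\mathbb P[X=x\mid U_t=u_t(z),Y=y]}\,dt.\tag{3}$$
The following lemma uses $L$ to cancel the imbalance of a cycle.

**Lemma 1.** Let the channel graph be a single cycle of size $m\ge4$, with input $x\in\mathbb Z_m$ joined to outputs $x$ and $x+1$. Let $0\le\Gamma\le m/80$, and let $P$ be an input distribution of full support. There exist a variable $Z$ with $X\sim P$ and a schedule such that:

1. $U_t=Z$ for all $t$ sufficiently close to $1$;
2. the difference $L(z,x+1)-L(z,x)$ is a number $F_x$ that depends on $z$ only through its input $x$;
3. $\sum_xF_x=\Gamma$.

*Proof:* See Appendix B.

In the symmetric case, the construction first reveals a random label $J$, which divides the probability of most inputs between two branches. The two branches then reveal the input at different times. These times are chosen so that property 2 holds exactly.

### C. A Converse for Low Noise

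**Theorem 3.** Let $q\ge3$ and $0<p\le1/q$. Every $(n,M,\epsilon_{\mathsf T},0)$-code for $W_{q,p}$ satisfies
$$(1-\epsilon_{\mathsf T})\log M\le n(1-p)\log(q-1)+\log2.$$
Consequently, $C_{0\text{-u}}\le(1-p)\log(q-1)=C-d(p\|1/q)$.

*Proof:* See Appendix D. It combines a genie, as in converses for mismatched decoding [14], with the rank argument for Sperner capacity [15], [16].

*Remark 4.* For $q\ge4$, the gap $C-C_{0\text{-u}}$ vanishes on one interval of values of $p$ and is positive on another. It is therefore not analytic on $(0,1/2)$. For $q=3$, Theorem 3 sharpens the bound $C_{0\text{-u}}\le\log2$ of [8].

### D. Channels Without Zeros

For an input distribution $P$ and a threshold $T\ge0$, Forney's bound [2] gives the TEP exponent $E_1$ and the UEP exponent $E_1+T$, where
$$E_1=\max_{0\le s\le\rho\le1}\,[E_0(s,\rho,P)-\rho R-sT],$$
$$E_0=-\log\sum_y\Big(\sum_xP(x)W(y|x)^{1-s}\Big)\Big(\sum_{x'}P(x')W(y|x')^{s/\rho}\Big)^{\rho}.$$

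Let $W^\eta$ be the typewriter whose output is replaced, with probability $\eta$, by a uniform symbol. For $\eta>0$, this is an additive-noise channel without zeros.

**Theorem 4.** Let $q\ge4$, $0<|p-1/2|\le0.003$, and $C=\log q-h(p)$. There is $R_0<C$ such that each $R\in(R_0,C)$ admits a constant $c>0$ for which the following hold on $W^\eta$, for all sufficiently small $\eta>0$.

1. For all $P$ and $T$ with $E_1>0$, Forney's UEP exponent is at most $\log3$.
2. There are codes of rate at least $R$ with vanishing TEP and UEP exponent at least $c\log(1/\eta)$.

*Proof:* See Appendix E.

## V. Numerical Results

Consider the pentagon with $p=0.497$ and uniform $X$. Appendix B sets $J=0$ when $X=3$. For $X=0,1,2,4$, it sets $J=2$ with probabilities $0.659$, $0.325$, $1$, $0.659$, respectively, and $J=1$ otherwise. The resulting layering is shown below, with all values rounded.

| Layer | Newly revealed | Weight |
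|---|---|---|
| 1 | $J$ | 0.275 |
| 2 | whether $X=1$, if $J=1$ | 0.225 |
| 3 | whether $X=2$, if $J=2$ | 0.244 |
| 4 | $X$ | 0.256 |

Here $C_{0\text{-u}}\approx0.916309$ nats, compared with $\log(5/2)\approx0.916291$. The numerical gain is small, but it closes the whole gap to capacity.

For $q=3$ and $p=0.2$, Theorem 3 gives $C_{0\text{-u}}<0.555$, whereas $C\approx0.598$ and $\log2\approx0.693$.

## VI. Conclusions

On a typewriter with at least four symbols, undetected errors can be removed without loss of rate when $p$ is near $1/2$, but not when $0<p<1/q$.

The interval in Corollary 2 is narrow, and its constant has not been optimized. We have not located the transition between the two regimes, nor found $C_{0\text{-u}}$ where it is below $C$. The ternary typewriter near $p=1/2$ also remains open, since our construction needs four inputs.

## Appendix A: Proof of Theorem 1 and Corollary 1

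*Codebook.* Take a rooted tree of depth $K$ in which each node at depth $k-1$ has $M_k$ children. Given the label of a parent, draw the labels of its children independently from $P^n_{U_k|U_{k-1}}$. Each leaf then carries a word $\mathbf z\in\mathcal Z^n$, and hence a channel input.

Suppose that a given leaf, with word $\mathbf z$, is sent and $\mathbf y$ is received. Call another leaf a *rival* if its word $\mathbf z'$ has the same type as $\mathbf z$ and its channel input can produce $\mathbf y$.

*Probability of a rival.* For a rival, (1) applies in every coordinate to both $(\mathbf z,\mathbf y)$ and $(\mathbf z',\mathbf y)$. Since the types agree, the right-hand sides have the same sum over coordinates.

Let $j<K$ be the depth of the last common ancestor of the two leaves. The terms with $k\le j$ coincide, so
$$\sum_{k>j}\lambda_k\big[\imath_k(\mathbf z';\mathbf y)-\imath_k(\mathbf z;\mathbf y)\big]=0.$$
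The weights are nonnegative and $\lambda_K>0$, so the brackets cannot all be negative. Hence, for some $k>j$, the label $\mathbf u'$ of the rival's ancestor at depth $k$ satisfies
$$P^n_{Y|U_k}(\mathbf y|\mathbf u')\ge P^n_{Y|U_k}(\mathbf y|u_k(\mathbf z)).\tag{4}$$

There are $(M_{j+1}-1)M_{j+2}\cdots M_k$ nodes at depth $k$ whose path leaves the transmitted path just after depth $j$. Given $(\mathbf z,\mathbf y)$, each of their labels has law $P^n_{U_k|U_j}(\cdot|u_j(\mathbf z))$. Because $U_j$ is a function of $U_k$, the left side of (4) has conditional mean $P^n_{Y|U_j}(\mathbf y|u_j(\mathbf z))$.

By Markov's inequality, (4) has conditional probability at most $e^{\imath_j(\mathbf z;\mathbf y)-\imath_k(\mathbf z;\mathbf y)}$. A union bound over $j$, $k$, and the nodes shows that a rival exists with probability at most $\Psi$.

*Expurgation.* Fix a labelled tree for which this probability, averaged over the leaves, is at most $\Psi$. At least half of the leaves have a rival with probability at most $2\Psi$. Among them, keep those of the most frequent type. There are at most $(n+1)^{|\mathcal Z|}$ types, so the code has the claimed size.

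The decoder returns a retained leaf if it is the only one that can produce $\mathbf y$, and erases otherwise. It never returns a wrong message, and it erases only if a rival exists. This proves Theorem 1.

*Asymptotics.* Put $\Delta_k=I(U_k;Y)-I(U_{k-1};Y)\ge0$, so that $\sum_k\Delta_k=I(X;Y)$. For a constant $\kappa>0$, take
$$M_k=\big\lceil e^{n\Delta_k-2\kappa\sqrt n}\big\rceil.$$
Let $V_*$ be the sum of the variances of the single-letter increments $\imath_k-\imath_{k-1}$. By Chebyshev's inequality, with probability at least $1-V_*/\kappa^2$, all the $n$-letter increments satisfy $\imath_k-\imath_{k-1}\ge n\Delta_k-\kappa\sqrt n$. On this event, for large $n$,
$$(M_k-1)e^{\imath_{k-1}-\imath_k}\le e^{-\kappa\sqrt n},\qquad M_ke^{\imath_{k-1}-\imath_k}\le1.$$
When $\Delta_k=0$, these hold because $M_k=1$ and $\imath_k=\imath_{k-1}$ almost surely.

Each term in (2) is a product of one factor of the first kind and factors of the second kind. Hence $\Psi\le V_*/\kappa^2+K^2e^{-\kappa\sqrt n}$. Choosing $\kappa$ with $4V_*/\kappa^2\le\epsilon_{\mathsf T}$ proves the corollary. $\blacksquare$

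## Appendix B: Proof of Lemma 1

It suffices to find a schedule with property 2 and
$$F:=\sum_xF_x>\Gamma.$$
Indeed, put $\theta=\Gamma/F\in[0,1)$, compress that schedule into $[0,\theta)$, and set $U_t=Z$ for $t\ge\theta$. This multiplies $L$ by $\theta$ and gives all three properties.

Output $y$ is joined to inputs $y-1$ and $y$. Its posterior log-odds are
$$\beta_y=\log\frac{P(y)W(y|y)}{P(y-1)W(y|y-1)},\qquad\text{so that}\quad\sum_y\beta_y=\Gamma.$$

Call an output *intact* if conditioning on $U_t$ never changes its posterior. The two values of $L$ at an intact output then depend only on the input, and together they contribute $\beta_y$ to $F$. Call an output *cut* if it determines $X$ once the initial value of the schedule is known. At a cut output, $L=0$.

**Case 1: $\beta_y+\beta_{y'}<0$ for some $y\ne y'$.** The outputs $y$ and $y'$ divide the inputs into two arcs. Take $Z=X$, and for all $t$ let $U_t$ identify the arc containing $X$. Then $y$ and $y'$ are cut and all other outputs are intact. Thus $F=\Gamma-\beta_y-\beta_{y'}>\Gamma$.

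**Case 2: $\beta_y+\beta_{y'}\ge0$ for all $y\ne y'$.** By averaging, some four consecutive outputs have log-odds summing to at most $4\Gamma/m$. After a rotation of the labels,
$$\Sigma:=\beta_1+\beta_2+\beta_3+\beta_4\le1/20.$$
The case assumption gives $\Sigma\ge-2\beta_1$ and $\beta_2+\beta_3+\beta_4\ge0$. Therefore
$$-1/40\le\beta_1\le1/20.\tag{5}$$

*The branches.* Set
$$r=e^{-\beta_1},\qquad w=\frac{2r-1}{3},\qquad v=\frac{2w}{r}.$$
By (5), $w\in(0,1)$. Since $1-v=(1-w)/(2r)$, also $v\in(0,1)$.

Let $\mathcal R=\mathbb Z_m\setminus\{1,2,3\}$. Define $Z=(J,X)$ through the following conditional law of $J$.

| | $X\in\mathcal R$ | $X=1$ | $X=2$ | $X=3$ |
|---|---|---|---|---|
| $J=0$ | $0$ | $0$ | $0$ | $1$ |
| $J=1$ | $1-v$ | $1-w$ | $0$ | $0$ |
| $J=2$ | $v$ | $w$ | $1$ | $0$ |

Given $Y=1$, the odds of input $0$ against input $1$ are $r(1-v)/(1-w)=1/2$ when $J=1$, and $rv/w=2$ when $J=2$.

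Given $Y=2$ and $J=2$, the odds of input $1$ against input $2$ are $\omega=we^{-\beta_2}$. Using $\beta_2\ge-\beta_1$ and (5),
$$0<\omega\le\frac{2-e^{\beta_1}}3\le\frac{1-\beta_1}3\le\frac{41}{120}.\tag{6}$$

*The schedule.* Define
$$\tau_1=\frac{\log(3/2)}{\log3},\qquad D=\log3-\tau_1\log\tfrac32,\qquad\tau_2=\frac{D}{\log(1+1/\omega)}.$$
We have $0<D<0.949$ and, by (6), $\log(1+1/\omega)>1.36$. Thus both times lie in $(0,1)$. The schedule reveals only the following:

- at time $0$, the value of $J$;
- at time $\tau_1$, if $J=1$, whether $X=1$;
- at time $\tau_2$, if $J=2$, whether $X=2$.

Outputs $3$ and $4$ are cut, because $J$ reveals whether $X=3$. Every output outside $\{1,2,3,4\}$ is intact: its two inputs lie in $\mathcal R$, have the same conditional law of $J$, and are never separated. The remaining values of $L$ follow from the odds computed above.

| (input, output) | $J=1$ | $J=2$ |
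|---|---|---|
| $(0,1)$ | $\tau_1\log3$ | $\log\frac32$ |
| $(1,1)$ | $\tau_1\log\frac32$ | $\log3$ |
| $(1,2)$ | $0$ | $\tau_2\log(1+1/\omega)$ |
| $(2,2)$ | does not occur | $\tau_2\log(1+\omega)$ |

*Property 2.* The two entries of the first row agree by the choice of $\tau_1$. For input $1$, the difference $L(z,2)-L(z,1)$ equals $-\tau_1\log\frac32$ when $J=1$, and $D-\log3$ when $J=2$. These agree by the choice of $D$. Inputs $2$ and $3$ each occur in only one branch. All other values of $L$ are at cut or intact outputs, so property 2 holds.

*The sum.* Adding the contributions gives $F=\Gamma-\Sigma+G$, where
$$G=(1-\tau_1)\log\tfrac32-D\,\frac{\log(1+\omega)}{\log(1+1/\omega)}.$$
The fraction increases with $\omega$. By (6), it is at most $\log(161/120)/\log(161/41)<0.215$. Also $(1-\tau_1)\log\frac32>0.2558$. Hence
$$G>0.2558-0.949\cdot0.215>0.051>\Sigma,$$
and $F>\Gamma$. $\blacksquare$

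## Appendix C: Proof of Theorem 2

Choose a capacity-achieving $P$ with minimal support, and delete all other inputs. The remaining rows of $W$ are linearly independent. Otherwise, we could move $P$ along a line that fixes the output law. Mutual information is affine on this line and maximal at the interior point $P$, hence constant. Moving to the boundary would then reduce the support.

Each connected component of the graph therefore has at most as many inputs as outputs. Inputs have degree at most two, so a component has no more edges than vertices. It thus contains at most one cycle.

Orient each cycle with $\Gamma\ne0$ so that $\Gamma>0$. If $X$ lies on such a cycle, reveal the cycle at time $0$ and follow the schedule of Lemma 1, applied to $P$ conditioned on that cycle. Otherwise, reveal $X$ at time $0$, so that $L=0$. The resulting schedule has $U_t=Z$ near $t=1$.

By Bayes' rule, whenever $P_{ZY}(z,y)>0$,
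$$\int_0^1\log P_{Y|U_t}(y|u_t(z))\,dt=\log W(y|x)+L(z,y)+\int_0^1\log P_{X|U_t}(x|u_t(z))\,dt.\tag{7}$$
The last integral does not depend on $y$. For an input $x$ with two outputs, the change of $\log W+L$ from one output to the other depends only on $x$, by property 2. Around each cycle, these changes sum to $-\Gamma+\Gamma=0$.

The changes are therefore the increments of a function of the output, so (7) has the form $a(z)+b(y)$. Subtracting $\log P_Y(y)$ preserves this form.

The successive variables of the schedule, weighted by their durations, thus form a balanced layering with $I(X;Y)=C$. Corollary 1 and the inequality $C_{0\text{-u}}\le C$ complete the proof. $\blacksquare$

## Appendix D: Proof of Theorem 3

Generate the channel as follows. Put each coordinate in a random set $S$ independently with probability $1-qp$. Transmit noiselessly on $S$, and use $W_{q,1/q}$ on its complement.

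Fix $S$ and the output $\mathbf y'$ outside $S$. Let $\mathcal L$ be the set of messages $\mu$ such that $\mathbf x_\mu$ can produce $\mathbf y'$ outside $S$ and the decoder returns $\mu$ on $(\mathbf x_{\mu,S},\mathbf y')$. Whenever decoding is correct, the transmitted message lies in $\mathcal L$.

The real matrix $A(x,y)=\mathbb 1\{y=x\}-\mathbb 1\{y=x+1\}$ has rank $q-1$ and the same support as $W_{q,p}$. Take distinct $\mu,\mu'\in\mathcal L$. Since the UEP is zero, $\mathbf x_{\mu'}$ cannot produce $(\mathbf x_{\mu,S},\mathbf y')$. It can produce $\mathbf y'$, so the obstruction lies in $S$, and
$$A^{\otimes|S|}(\mathbf x_{\mu',S},\mathbf x_{\mu,S})=0.$$
For $\mu=\mu'$ this entry is $1$. Thus $A^{\otimes|S|}$ contains an identity submatrix of order $|\mathcal L|$, which gives $|\mathcal L|\le(q-1)^{|S|}$.

The capacity of $W_{q,1/q}$ is $(1-1/q)\log(q-1)$. Hence the mutual information between the message and $(S,\mathbf y')$ is at most $np(q-1)\log(q-1)$. Fano's inequality for lists now gives
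$$\log M\le np(q-1)\log(q-1)+n(1-qp)\log(q-1)+\log2+\epsilon_{\mathsf T}\log M.$$
Rearranging proves the claim. $\blacksquare$

## Appendix E: Proof of Theorem 4

*Part 1.* Define
$$\Phi_\eta(P)=-\sum_y(PW^\eta)(y)\log\big(P(y-1)+P(y)\big).$$
This function is continuous near $\eta=0$ and uniform $P$, where it equals $\log(q/2)<C$. Choose $R_1<C$ and an open neighborhood $\mathcal N$ of the uniform law such that $\Phi_\eta<R_1$ on $\mathcal N$ for all small $\eta$. Set
$$R_0=\max\Big\{R_1,\max_{P\notin\mathcal N}I(P,W_{q,p})\Big\}.$$
Only the uniform law achieves capacity, so $R_0<C$. Fix $R\in(R_0,C)$.

Jensen's inequality, followed by the nonnegativity of relative entropy, gives
$$E_0\le\rho\,\mathbb E\log\frac{W^\eta(Y|X)^{s/\rho}}{\sum_{x'}P(x')W^\eta(Y|x')^{s/\rho}}\le\rho\,I(P,W^\eta).$$
For small $\eta$, we have $I(P,W^\eta)<R$ for all $P\notin\mathcal N$. Thus $E_1=0$ for these distributions.

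Now let $P\in\mathcal N$. For small $\eta$, we have $W^\eta(y|x')\ge1/3$ when $x'\in\{y-1,y\}$. Together with $(W^\eta)^{1-s}\ge W^\eta$ and Jensen's inequality, this gives
$$E_0\le\rho\,\Phi_\eta(P)+s\log3.$$
Since $\Phi_\eta(P)<R$, we obtain $E_1\le\max\{0,\log3-T\}$. This proves part 1.

*Part 2.* The codes constructed for Theorem 2 bound the erasure probability of every message. We may therefore choose $\delta>0$ and a zero-UEP code for $W_{q,p}$, of length $n_0$ and size $M$, such that every erasure probability is at most $\delta$ and
$$(1-5\delta)\log M-\log2\ge n_0R.$$

Use it as an inner code. A greedy choice gives an outer code of length $N$ over $M$ symbols, with minimum distance above $5\delta N$ and at least $M^{(1-5\delta)N}2^{-N}$ words. The overall rate is at least $R$.

Decode each inner block. Accept an outer word if it disagrees with these decisions in at most $2\delta N$ positions, counting erasures as disagreements. At most one word qualifies. If none does, erase.

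The blocks fail independently, each with probability at most $\delta+n_0\eta$. The TEP therefore vanishes as $N\to\infty$, provided $n_0\eta<\delta$.

Accepting a wrong word requires at least $3\delta N$ wrong inner decisions. Each of these requires a replaced output symbol in its block. Hence the UEP is at most $2^N(n_0\eta)^{3\delta N}$, and its exponent is at least
$$\frac1{n_0}\Big(3\delta\log\frac1{n_0\eta}-\log2\Big)\ge\frac{\delta}{n_0}\log\frac1\eta$$
for small $\eta$. $\blacksquare$
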